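\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ol}{\overline}

\title{Topological Molino's theory by metric completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of \'Alvarez L\'opez and Moreira Galicia that extends Molino's description to compact minimal equicontinuous foliated spaces. The local group is obtained by completing a set of holonomy maps with respect to an explicit metric. The closure of the holonomy pseudogroup is never used, and strong quasi-analyticity is needed only for the holonomy pseudogroup itself.
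\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

A foliation is Riemannian, in the sense of Reinhart \cite{Re}, when its holonomy preserves a transverse metric. Ghys \cite[Appendix~E]{Mo} proposed equicontinuity as the topological substitute for this condition, and \'Alvarez L\'opez and Candel \cite{AC09,AC10} developed the resulting theory. Building on that work, \'Alvarez L\'opez and Moreira Galicia \cite[Theorem~A]{AM} extended Molino's structure theorem to compact minimal equicontinuous foliated spaces. \'Alvarez L\'opez and Barral Lij\'o \cite{AB} later added the action of a compact group, using the same construction. For totally disconnected transversals, Dyer, Hurder and Lukina \cite{DHL} found another construction, based on presenting the space as a solenoid. The purpose of this paper is to derive the general theorem directly from the definitions.

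\subsection{Molino's theory for Riemannian foliations}

A Riemannian foliation with dense leaves on a compact manifold $M$ lifts to the bundle of transverse orthonormal frames. Molino \cite{Mo} showed that a leaf closure of the lift is a principal bundle over $M$ with compact structure group $K$. Its foliation is transversely modeled on left translations of a Lie group $G$, and its leaves are the holonomy covers of the original leaves. Transversely, the bundle projection looks like $G\to G/K$.

\subsection{Topological Molino's theory}

In the topological version, $G$ is a locally compact local group, and Lie foliations are replaced by $G$-foliated spaces. The definitions are recalled in Sections~\ref{s: prelim} and~\ref{ss: prelim foliated}.

\begin{mainthm}\label{mt: Molino}
Let $X$ be a compact Polish foliated space that is minimal and equicontinuous, and whose holonomy pseudogroup $\HH$ is strongly quasi-analytic. Then there exist a locally compact Polish local group $G$, a compact Polish minimal $G$-foliated space $\widehat X_0$, and a continuous open foliated surjection $\hat\pi_0:\widehat X_0\to X$ with the following properties:
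\begin{itemize}
\item[(i)] The fibers of $\hat\pi_0$ are the orbits of a free foliated action of a compact subgroup $K\subset G$. In particular, they are all homeomorphic.
\item[(ii)] On each leaf of $\widehat X_0$, the map $\hat\pi_0$ is the holonomy cover of a leaf of $X$.
\end{itemize}
\end{mainthm}

In \cite[Theorem~A]{AM}, strong quasi-analyticity is assumed for the closure $\ol\HH$, a pseudogroup that contains $\HH$. The property passes to sub-pseudogroups (Remark~\ref{r: local}), so Theorem~\ref{mt: Molino} contains that result, as well as its refinement \cite[Theorem~A]{AB}. The application to the growth of leaves given in \cite{AM} is not revisited here.

The proof in \cite{AM} starts from the existence theorem for $\ol\HH$ \cite[Theorem~12.1]{AC09}. The germs of $\ol\HH$ are given a quotient of the compact-open topology on partial maps, which is shown to be locally compact and Polish. Then $\HH$ is lifted to a space of such germs, and the lift is shown to be compactly generated, equicontinuous and minimal, with strongly locally free closure. At that point, the local group is supplied by the structure theory of \cite{AC10}.

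None of these steps is needed if $G$ is constructed first. The holonomy maps that move a base point $o$ by a small amount can be multiplied, and the displacement $|a|$ of $o$ is a length function on them. Its maximal values on iterated conjugates,
\[
\ell_0(a)=|a|\;,\qquad \ell_{n+1}(a)=\sup_c\ell_n(c^{-1}ac)\;,
\]
suitably truncated, define the metric $D(a,b)=\sum_n2^{-n}\ell_n(a^{-1}b)$. Conjugation shifts this series, so the product and inversion are Lipschitz. The argument of Arzel\`a--Ascoli shows that $D$ is totally bounded. An open subset of the completion is therefore a locally compact local group $G$. Holonomy maps lift to left translations of $G$, and $\widehat X_0$ is glued from the lifted charts.

Several ingredients have precedents. Lemmas~\ref{l: extension} and~\ref{l: rho} are local forms of \cite[Proposition~8.9 and Theorem~15.1]{AC09}; both are proved here, the first by the same standard induction. Local groups of maps close to the identity are used by Kellum \cite{Ke} and in \cite{AC10}. Making a neighborhood basis stable under conjugation and then completing is familiar from the locally compact models of approximate groups \cite{Hr,BGT,Ma}. The final gluing is that of \cite[Section~4]{AM}. What is new is the use of $D$ in place of the closure and its space of germs. Apart from the basic properties of holonomy, the only result used without proof is Haefliger's Proposition~\ref{p: Haefliger}.

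\section{Preliminaries on equicontinuous pseudogroups}\label{s: prelim}

\subsection{Pseudogroups}

Let $T$ be a locally compact Polish space. A \emph{pseudo$*$group} on $T$ is a family of homeomorphisms between open subsets of $T$ that is closed under inversion and composition; the composition $g\circ f$ always has the largest possible domain. It is a \emph{pseudogroup} if it also contains $\id_T$ and is closed under restriction to open sets and under those unions that are homeomorphisms. A pseudogroup $\HH$ is \emph{minimal} if every orbit is dense. For an open set $U$, the maps in $\HH$ with domain and image in $U$ form the pseudogroup $\HH|_U$.

Let $\HH'$ be a pseudogroup on $T'$. A family $\Phi$ of homeomorphisms from open subsets of $T$ to open subsets of $T'$ \emph{generates an equivalence} if the union of their domains meets every $\HH$-orbit, the union of their images meets every $\HH'$-orbit, $\Phi\HH\Phi^{-1}\subset\HH'$, and $\Phi^{-1}\HH'\Phi\subset\HH$. For instance, a minimal pseudogroup is equivalent to its restriction to any non-empty open set.

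\begin{defn}[\cite{Ha85,AC09,AM}]\label{d: conditions}
A pseudogroup $\HH$ on $T$ is called:
\begin{itemize}
\item \emph{compactly generated} if, for some relatively compact open set $U$ meeting every orbit, $\HH|_U$ has finitely many generators, each of which extends to a map in $\HH$ defined around the closure of its domain;
\item \emph{equicontinuous} if there are an open cover $\{T_i\}$ of $T$, compatible metrics $d_i$ on the sets $T_i$, and a pseudo$*$group $S$ generating $\HH$, such that every $\epsilon>0$ admits a $\delta>0$ with
\[
d_i(x,y)<\delta\ \Longrightarrow\ d_j(f(x),f(y))<\epsilon
\]
whenever $f\in S$, $x,y\in T_i\cap\dom f$ and $f(x),f(y)\in T_j$;
\item \emph{strongly quasi-analytic} if it is generated by a pseudo$*$group in which any map that is the identity on a non-empty open set is the identity on its whole domain.
\end{itemize}
\end{defn}

The definition of equicontinuity in \cite{AC09,AM} also relates the metrics $d_i$ on overlaps. That condition will not be used.

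\begin{rem}\label{r: local}
In the last two conditions, we may add $\id_T$ to the pseudo$*$group and then add all restrictions to open sets. After this enlargement, every map in $\HH$ belongs to it locally. Intersecting it with a sub-pseudogroup shows that strong quasi-analyticity is inherited by sub-pseudogroups. If $\HH$ satisfies both conditions, then the intersection of the two enlarged pseudo$*$groups still generates $\HH$, and serves for both.
\end{rem}

\begin{prop}[{Haefliger \cite{Ha85,Ha02}; see also \cite[Section~2]{AC09}}]\label{p: Haefliger}
The holonomy pseudogroup of a compact foliated space is compactly generated. Compact generation is preserved by equivalences, and, when it holds, it holds with every relatively compact open set that meets all orbits.
\end{prop}

\subsection{Local groups}

Following Jacoby \cite{Ja}, a \emph{local group} is a space $G$ with a closed point $e$ and a partially defined product and inversion, subject to the following conditions on some open neighborhood $O$ of $e$. The product $O\times O\to G$ and the inversion $O\to O$ are defined and continuous. For $g\in O$, we have $eg=ge=g$ and $gg^{-1}=g^{-1}g=e$. Finally, $(gg')g''=g(g'g'')$ whenever $g,g',g'',gg',g'g''\in O$.

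A \emph{sub-local group} is a subset that is a local group with the induced structure. The \emph{left translation} by $a$ is the map $L_a:g\mapsto ag$, wherever it is defined.

\section{Molino's theory for equicontinuous pseudogroups}\label{s: pseudogroups}

\subsection{Conditions on $\HH$}

In this section, $\HH$ is minimal, compactly generated, equicontinuous and strongly quasi-analytic. Let $(Z,d)$ be a non-empty member of the family $(T_i,d_i)$, and fix $o\in Z$. By Remark~\ref{r: local}, there is a pseudo$*$group $S\subset\HH|_Z$, containing $\id_Z$ and closed under restriction, to which every map in $\HH|_Z$ belongs locally, and such that:
\begin{itemize}
\item[(E)] For every $\epsilon>0$ there is a $\delta>0$ such that $d(x,y)<\delta$ implies $d(f(x),f(y))<\epsilon$, for all $f\in S$ and $x,y\in\dom f$.
\item[(Q)] If $f,g\in S$ agree on a non-empty open set, then they agree on $\dom f\cap\dom g$.
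\end{itemize}
To get (Q), apply strong quasi-analyticity to $g\circ f^{-1}$, whose domain is $f(\dom f\cap\dom g)$.

\begin{lem}\label{l: extension}
Let $V$ be a small enough open neighborhood of $o$. If $f\in S$ maps some point of $V$ into $V$, then there is a unique map in $S$ with domain $V$ that agrees with $f$ on $V\cap\dom f$.
\end{lem}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $o$ in $Z$. By Proposition~\ref{p: Haefliger}, $\HH|_Z$ is compactly generated with $U$. Take a symmetric finite set of generators, and cover the closures of their domains by finitely many compact sets around which the extensions belong to $S$. This gives $g_1,\dots,g_m\in S$ and compact sets $C_i\subset\dom g_i$ with the following property. If $f\in S$ and $x,f(x)\in U$, then there are compositions $f_0=\id_Z$ and $f_k=g_{i_k}\circ f_{k-1}$ ($1\le k\le n$) such that $f_{k-1}(x)\in C_{i_k}$ and $f_n=f$ near $x$.

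Choose $\epsilon>0$ so that each $\dom g_i$ contains the $\epsilon$-neighborhood of $C_i$, and let $\delta$ be given by (E). Suppose that $d(x,y)<\delta$. If $f_{k-1}$ is defined at $y$, then $f_{k-1}(y)$ is within $\epsilon$ of $C_{i_k}$, so $f_k$ is defined at $y$. By induction, $y\in\dom f_n$. Thus, if $V\subset U$ has diameter less than $\delta$ and $x,f(x)\in V$, then $f_n|_V$ has domain $V$. The rest follows from (Q).
\end{proof}

\subsection{An invariant metric}

Take $V$ to be a relatively compact open ball centered at $o$, and rescale $d$ so that its radius is $100$. For $x,y\in Z$, set
\begin{gather*}
u(x)=\max\{0,100-d(o,x)\}\;,\qquad d^*(x,y)=\min\{d(x,y),u(x)+u(y)\}\;,\\
\rho(x,y)=\sup\{\,d^*(f(x),f(y))\mid f\in S,\ x,y\in\dom f\,\}\;.
\end{gather*}
Since $u$ is non-negative and $1$-Lipschitz, $d^*$ is a pseudometric; it collapses $Z\setminus V$ to a point. Moreover
\begin{equation}\label{e: d*}
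\rho\ge d^*\;,\qquad d^*(o,y)=\min\{d(o,y),100\}\;.
\end{equation}
Let $B_r=\{\,x\in V\mid\rho(o,x)<r\,\}$ for $0<r<100$.

\begin{lem}\label{l: rho}
The following properties hold:
\begin{itemize}
\item[(i)] Every map in $S$ preserves $\rho$.
\item[(ii)] On $V$, the function $\rho$ is a metric that induces the given topology.
\item[(iii)] If $\rho(o,x)+\rho(x,y)<100$, then $y\in V$. Each $B_r$ has compact closure in $V$.
\end{itemize}
\end{lem}

\begin{proof}
Property (i) holds because $S$ is closed under composition and inversion. If $x,y\in V$ and $d^*(f(x),f(y))>0$, then $f$ maps $x$ or $y$ into $V$. By Lemma~\ref{l: extension}, the supremum defining $\rho(x,y)$ can therefore be taken over the maps with domain $V$. This gives the triangle inequality on $V$. Also, $\rho(x,y)\ge\min\{d(x,y),u(x)\}$ with $u(x)>0$, while $\rho(x,y)\to0$ as $d(x,y)\to0$ by (E). This proves (ii). Property (iii) follows from~\eqref{e: d*} and the triangle inequality for $d^*$.
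\end{proof}

\subsection{Products of holonomy maps}

Let $\Lambda$ be the set of maps $a\in S$ with domain $V$ whose \emph{length} $|a|=\rho(o,a(o))$ is less than $100$. Write $\Lambda_r=\{\,a\in\Lambda\mid|a|<r\,\}$ and $e=\id_V$.

Let $a,b\in\Lambda$ with $|a|+|b|<100$. By Lemma~\ref{l: rho}, the points $a(o)$, $b(o)$ and $a(b(o))$ lie in $V$. So $a\circ b$ extends to a unique map $ab\in S$ with domain $V$. Likewise, the inverse map of any $a\in\Lambda$ sends $a(o)$ to $o$, so it agrees on $V\cap a(V)$ with a unique map in $S$ with domain $V$. For elements of $\Lambda$, the notation $a^{-1}$ will refer to this map. The invariance of $\rho$ gives
\begin{equation}\label{e: length}
|ab|\le|a|+|b|\;,\qquad|a^{-1}|=|a|\;,\qquad|a^{-1}b|=\rho(a(o),b(o))\;.
\end{equation}

If $|a|+|b|+|c|<100$, then $(ab)c$ and $a(bc)$ both agree with $a\circ b\circ c$ near $o$, so they are equal by (Q). If $|a|<50$, then $a^{-1}a$ and $aa^{-1}$ are the identity near $o$ and $a(o)$, respectively, so both equal $e$. Hence we may compute as in a group as long as the lengths of the factors add up to less than $100$. All computations below stay within this range.

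\begin{lem}\label{l: germs}
The set $\{\,a(o)\mid a\in\Lambda_r\,\}$ is dense in $B_r$. Every germ of $\HH|_{B_1}$ is the germ of a unique $c\in\Lambda$, and $|c|<2$.
\end{lem}

\begin{proof}
The first assertion follows from minimality and Lemma~\ref{l: extension}. By the same lemma and (Q), a germ of $\HH|_{B_1}$ at $x$ is represented by a unique $c\in S$ with domain $V$. We have $\rho(o,c(x))<1$ and $\rho(c(x),c(o))=\rho(x,o)<1$. So $c(o)\in V$ and $|c|<2$ by Lemma~\ref{l: rho}.
\end{proof}

\subsection{The metric $D$}

Define functions $\ell_n:\Lambda\to[0,1]$ for $n\ge0$ as follows. If $|a|\ge1$, let $\ell_n(a)=1$ for all $n$. If $|a|<1$, let
\[
\ell_0(a)=|a|\;,\qquad\ell_{n+1}(a)=\sup_{c\in\Lambda_2}\ell_n(c^{-1}ac)\;.
\]
Taking $c=e$ shows that $\ell_{n+1}\ge\ell_n$. By induction,
\[
\ell_n(e)=0\;,\qquad\ell_n(a^{-1})=\ell_n(a)\;,\qquad\ell_n(ab)\le\ell_n(a)+\ell_n(b)\;.
\]
Indeed, the inequality is trivial if $|a|\ge1$ or $|b|\ge1$. If $|a|,|b|<1\le|ab|$, then its right side is at least $|a|+|b|\ge1$. In the remaining case, the inductive step follows from $c^{-1}abc=(c^{-1}ac)(c^{-1}bc)$.

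We obtain pseudometrics on $\Lambda_4$ by setting
\[
D_n(a,b)=\ell_n(a^{-1}b)\;,\qquad D=\sum_{n=0}^\infty2^{-n}D_n\;.
\]
They are invariant under left multiplication whenever the products stay in $\Lambda_4$. They also satisfy
\begin{alignat}{2}
D_0(a,b)&=\min\{1,\rho(a(o),b(o))\}&\qquad&(a,b\in\Lambda_4)\;,\label{e: D_0}\\
D_{n+1}(a,b)&=\sup_{c\in\Lambda_2}D_n(ac,bc)&&(a,b\in\Lambda_2)\;.\label{e: D_n+1}
\end{alignat}
Equation~\eqref{e: D_n+1} is the definition of $\ell_{n+1}$ when $|a^{-1}b|<1$; otherwise both sides equal $1$.

\begin{prop}\label{p: D}
The function $D$ is a totally bounded metric on $\Lambda_4$. For $a,b,c\in\Lambda_2$, we have $D(ca,cb)=D(a,b)$, and
\[
D(ac,bc)\le2D(a,b)\;,\qquad D(a^{-1},b^{-1})\le2D(a,b)\;.
\]
\end{prop}

\begin{proof}
The first inequality follows by summing~\eqref{e: D_n+1}. It implies the second because $D(a^{-1},b^{-1})=D(bb^{-1},ab^{-1})$.

Suppose that $D(a,b)=0$, and let $z=a^{-1}b$. Then $|z|=0$ and $D_1(e,z)=0$. By~\eqref{e: D_0} and~\eqref{e: D_n+1}, $z$ fixes $c(o)$ for every $c\in\Lambda_2$. These points are dense in $B_2$, so $z=e$ by (Q). Thus $D$ is a metric.

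Since $D\le2D_n+2^{-n}$, it remains to show that $\Lambda_4$ is totally bounded for each $D_n$. For $n=0$, this follows from~\eqref{e: D_0} and the compactness of $\ol{B_4}$. Assume it for $n$, and let $\epsilon>0$. With respect to $D_n$, choose a finite $\epsilon$-dense subset $F\subset\Lambda_2$ and a finite partition of $\Lambda_4$ into sets of diameter at most $\epsilon$. Sort the elements $a\in\Lambda_2$ into finitely many classes by recording which set contains $ac$ for each $c\in F$. By left invariance and~\eqref{e: D_n+1}, each class has $D_{n+1}$-diameter at most $3\epsilon$. So $\Lambda_2$ is totally bounded for $D_{n+1}$.

Finally, by the case $n=0$, $\Lambda_4$ is a finite union of sets $\{\,a\in\Lambda_4\mid|b^{-1}a|<1\,\}$ with $b\in\Lambda_4$. The map $a\mapsto b^{-1}a$ sends such a set into $\Lambda_2$ and preserves $D_{n+1}$. Hence $\Lambda_4$ is totally bounded for $D_{n+1}$.
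\end{proof}

\subsection{The local group $G$}

The completion $M$ of $(\Lambda_4,D)$ is compact. By~\eqref{e: D_0}, the map $a\mapsto a(o)$ extends to a continuous map $\pi:M\to\ol{B_4}$. Let $|g|=\rho(o,\pi(g))$ for $g\in M$, and let $G_r=\pi^{-1}(B_r)$ for $r\le2$. The set $G_r$ is open in $M$, so $\Lambda_r=G_r\cap\Lambda_4$ is dense in it.

By Proposition~\ref{p: D}, the product and inversion are Lipschitz on $\Lambda_2$. They therefore extend to continuous maps $G_2\times G_2\to M$ and $G_2\to G_2$. Passing to the limit, we get, for $g,g',g''\in G_2$ and $c\in\Lambda_2$,
\begin{gather}
eg=ge=g\;,\qquad gg^{-1}=g^{-1}g=e\;,\qquad D(gg',gg'')=D(g',g'')\;,\notag\\
(gg')g''=g(g'g'')\quad\text{if}\quad gg',g'g''\in G_2\;,\label{e: assoc}\\
|gg'|\le|g|+|g'|\;,\qquad|g^{-1}|=|g|\;,\qquad|g^{-1}g'|=\rho(\pi(g),\pi(g'))\;,\label{e: length in G}\\
\pi(cg)=c(\pi(g))\;.\label{e: equivariance}
\end{gather}
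Now set
\[
G=G_1\;,\qquad\Gamma=\Lambda_1\;,\qquad B=B_1\;,\qquad K=\pi^{-1}(o)\;.
\]
Restrict the product to the pairs in $G$ whose product lies in $G$. The above identities show that $G$ is a local group, with $O=G_{1/2}$, that its metric $D$ is left invariant, and that $\Gamma$ is a dense sub-local group. Being open in $M$, the space $G$ is locally compact and Polish.

\begin{prop}\label{p: pi}
The set $K$ is a compact group that acts freely on $G$ by right multiplication. The map $\pi:G\to B$ is a proper open surjection whose fibers are the $K$-orbits.
\end{prop}

\begin{proof}
The compact set $K$ consists of the elements of length $0$. By~\eqref{e: assoc} and~\eqref{e: length in G}, it is a group acting freely on $G$, and
\[
\pi(g)=\pi(g')\iff g^{-1}g'\in K\iff g'\in gK\;.
\]
Since $M$ is compact and $G=\pi^{-1}(B)$, the map $\pi:G\to B$ is proper and closed. Its image is dense by Lemma~\ref{l: germs}, so it is surjective. If $W\subset G$ is open, then $B\setminus\pi(W)=\pi(G\setminus WK)$ is closed in $B$. Hence $\pi$ is open.
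\end{proof}

\subsection{The pseudogroup $\GG$}

Let $\GG$ be the pseudogroup on $G$ generated by the left translations $L_a$ with $a\in\Gamma$. Define the \emph{lift} of $h\in\HH|_B$ by
\[
\hat h:\pi^{-1}(\dom h)\to\pi^{-1}(\im h)\;,\qquad\hat h(g)=cg\;,
\]
where $c\in\Lambda_2$ has the same germ as $h$ at $\pi(g)$ (Lemma~\ref{l: germs}). By~\eqref{e: equivariance}, we have $\pi\circ\hat h=h\circ\pi$.

\begin{prop}\label{p: lift}
The following properties hold:
\begin{itemize}
\item[(i)] Lifting preserves compositions, and each $\hat h$ is a $K$-equivariant homeomorphism.
\item[(ii)] We have $\hat h(g)=g$ if and only if $h$ is the identity near $\pi(g)$.
\item[(iii)] The germs of $\GG$ are exactly the germs of the lifts.
\item[(iv)] The pseudogroup $\GG$ is minimal.
\end{itemize}
\end{prop}

\begin{proof}
(i) The element $c$ is a locally constant function of $\pi(g)$, so $\hat h$ is continuous. If $c'$ represents the germ of $h'$ at $h(\pi(g))$, then $c'c$ represents the germ of $h'\circ h$ at $\pi(g)$; in particular, $c'c\in\Lambda_2$. By~\eqref{e: assoc}, $(c'c)g=c'(cg)$, and $c(gk)=(cg)k$ for $k\in K$. Identity maps lift to identity maps, so the lift of $h^{-1}$ is the inverse of $\hat h$.

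(ii) If $cg=g$, then $c=(cg)g^{-1}=e$. The converse is clear.

(iii) For $c\in\Lambda_2$, the map $L_c$ on $\{\,g\in G\mid cg\in G\,\}$ is the lift of the restriction of $c$ to $\{\,x\in B\mid c(x)\in B\,\}$. By (i), every germ of $\GG$ is therefore the germ of a lift. Conversely, let $c\in\Lambda_2$ and $g,cg\in G$. Choose $a\in\Gamma$ so close to $g$ that $a^{-1}g$ and $ca$ lie in $G$. Then $ca\in\Gamma$, and $L_c=L_{ca}\circ L_{a^{-1}}$ near $g$.

(iv) Given $g,g'\in G$, the element $g'g^{-1}\in G_2$ is the limit of a sequence $c_n\in\Lambda_2$, and then $c_ng\to g'$. For large $n$, the point $c_ng$ lies in $G$, and hence in the $\GG$-orbit of $g$ by (iii).
\end{proof}

\section{Molino's theory for equicontinuous foliated spaces}\label{s: foliated}

\subsection{Preliminaries on foliated spaces}\label{ss: prelim foliated}

(See \cite[Chapters~2 and~11]{CC}.) A compact foliated space $X$ has a finite atlas of charts $U_i\cong\R^m\times T_i$, with projections $p_i:U_i\to T_i$ whose fibers are the \emph{plaques}. Any two plaques intersect in a set that is open in both. The open subsets of plaques generate the \emph{leaf topology}, whose components are the \emph{leaves}.

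We use atlases in which a plaque meets at most one plaque of any other chart, as the regular atlases of \cite{AM} do. Then $p_j=h_{ij}\circ p_i$ on $U_i\cap U_j$ for homeomorphisms
\[
h_{ij}:p_i(U_i\cap U_j)\to p_j(U_i\cap U_j)\;,
\]
which satisfy $h_{ik}=h_{jk}\circ h_{ij}$ on $p_i(U_i\cap U_j\cap U_k)$. They generate the \emph{holonomy pseudogroup} $\HH$ on $T=\bigsqcup_iT_i$.

Composing these maps along a chain of plaques that covers a leafwise path gives the \emph{holonomy germ} of the path. It depends only on the homotopy class of the path and on the charts chosen at its ends, and every germ of $\HH$ arises in this way. In particular, different atlases give equivalent pseudogroups. The \emph{holonomy cover} of a leaf is the connected cover in which a loop lifts to a loop exactly when its holonomy germ is trivial.

The foliated space $X$ is called \emph{minimal} or \emph{equicontinuous} when $\HH$ is. Let $G$ be a locally compact Polish local group with a left invariant metric. A minimal foliated space is a \emph{$G$-foliated space} if its holonomy pseudogroup is equivalent to the pseudogroup generated by the left translations of a dense sub-local group, on $G$ or on a local group locally isomorphic to $G$.

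\subsection{The foliated space $\widehat X_0$}

Let $X$ satisfy the hypotheses of Theorem~\ref{mt: Molino}. By Proposition~\ref{p: Haefliger}, Section~\ref{s: pseudogroups} applies to $\HH$, and we keep its notation.

We first move all the transversals into $B$. By minimality, for each $x\in U_i$ there is an $f\in\HH$ with $p_i(x)\in\dom f\subset T_i$ and $\im f\subset B$. Then $p_i^{-1}(\dom f)$ is a chart around $x$, with projection $f\circ p_i$, whose plaques are plaques of $U_i$. Finitely many such charts form an atlas
\[
W_\alpha\cong\R^m\times Z_\alpha\;,\qquad q_\alpha:W_\alpha\to Z_\alpha\subset B\;,
\]
whose transition maps $h_{\alpha\beta}$ belong to $\HH|_B$. Holonomy germs can be computed in either atlas, so:
\begin{itemize}
\item[($*$)] The germs of $\HH$ from $Z_\alpha$ to $Z_\beta$ are exactly the germs of the compositions $h_{\alpha_{n-1}\alpha_n}\circ\dots\circ h_{\alpha_0\alpha_1}$ with $\alpha_0=\alpha$ and $\alpha_n=\beta$.
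\end{itemize}

Define $\widehat X_0$ by gluing the spaces
\[
\widehat W_\alpha=\{\,(x,g)\in W_\alpha\times G\mid q_\alpha(x)=\pi(g)\,\}\cong\R^m\times\pi^{-1}(Z_\alpha)\;,
\]
where $(x,g)\in\widehat W_\alpha$ is identified with $(x,\hat h_{\alpha\beta}(g))\in\widehat W_\beta$ when $x\in W_\alpha\cap W_\beta$. By Proposition~\ref{p: lift}(i), the gluing maps are homeomorphisms between open sets and satisfy the cocycle condition. Hence each $\widehat W_\alpha$ is an open subspace of $\widehat X_0$.

Let $\hat\pi_0(x,g)=x$. Then $\hat\pi_0^{-1}(W_\alpha)=\widehat W_\alpha$, and on this set $\hat\pi_0$ is the map
\begin{equation}\label{e: local form}
\id\times\pi:\R^m\times\pi^{-1}(Z_\alpha)\to\R^m\times Z_\alpha\;.
\end{equation}

\begin{prop}\label{p: topology}
The space $\widehat X_0$ is compact and Polish. The map $\hat\pi_0$ is a continuous open surjection whose fibers are the orbits of a free $K$-action.
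\end{prop}

\begin{proof}
The action $(x,g)k=(x,gk)$ is well defined because lifts are $K$-equivariant. The second assertion now follows from~\eqref{e: local form} and Proposition~\ref{p: pi}.

Two points with different images in $X$ are separated by preimages of open sets, and two points with the same image lie in a common $\widehat W_\alpha$. So $\widehat X_0$ is Hausdorff. It is second countable because the finitely many $\widehat W_\alpha$ are. Finally, $X$ is a finite union of compact sets, each contained in some $W_\alpha$, and their preimages are compact because~\eqref{e: local form} is proper. Thus $\widehat X_0$ is compact and metrizable.
\end{proof}

\begin{prop}\label{p: G-foliated}
The charts $\widehat W_\alpha$ make $\widehat X_0$ a minimal $G$-foliated space, on which $K$ acts by foliated maps.
\end{prop}

\begin{proof}
The plaques of $\widehat W_\alpha$ are the sets $P\times\{g\}$ with $P=q_\alpha^{-1}(\pi(g))$, and $K$ permutes them. The part of $P\times\{g\}$ in $\widehat W_\beta$ is an open subset of the single plaque with transverse coordinate $\hat h_{\alpha\beta}(g)$. So these charts form a foliated atlas with transition maps $\hat h_{\alpha\beta}$.

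By ($*$) and Proposition~\ref{p: lift}(i),(iii), its holonomy germs from $\pi^{-1}(Z_\alpha)$ to $\pi^{-1}(Z_\beta)$ are exactly the germs of $\GG$ between these sets. Since $\GG$ is minimal, the inclusions $\pi^{-1}(Z_\alpha)\hookrightarrow G$ generate an equivalence from the holonomy pseudogroup of $\widehat X_0$ to $\GG$, and $\widehat X_0$ is minimal.
\end{proof}

\begin{prop}\label{p: covers}
The map $\hat\pi_0$ is foliated, and its restriction to each leaf is the holonomy cover of a leaf of $X$.
\end{prop}

\begin{proof}
By~\eqref{e: local form}, the preimage of a plaque is a disjoint union of plaques, each mapped homeomorphically onto it. So $\hat\pi_0$ is a covering map for the leaf topologies, and every leaf of $\widehat X_0$ covers a leaf of $X$.

Take a leafwise loop at $x\in W_\alpha$, and let $h$ be the composition of the transition maps along a chain of plaques that covers it. By Proposition~\ref{p: lift}(i), the lift of the loop that starts at $(x,g)\in\widehat W_\alpha$ ends at $(x,\hat h(g))$. By Proposition~\ref{p: lift}(ii), this lift is closed exactly when the germ of $h$ at $q_\alpha(x)$ is trivial.
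\end{proof}

Propositions~\ref{p: topology}--\ref{p: covers} prove Theorem~\ref{mt: Molino}.

\section{Examples and open problems}\label{s: examples}

This section compares the construction with the earlier one and is not needed for Theorem~\ref{mt: Molino}. The closure $\ol\HH$ is generated by the homeomorphisms between open sets that are locally uniform limits of maps in the pseudo$*$group of Remark~\ref{r: local}. In \cite[Section~2]{AC10} and \cite[Section~3]{AM}, its strong quasi-analyticity is used as a property of these limits themselves. In the formulation of \cite{AC10}, this means that $S$ can be chosen so that, for all small enough $V$:
\begin{itemize}
\item[(U)] If a sequence in $S$ with domain $V$ converges to the identity locally uniformly on a non-empty open subset of $V$, then it does so on $V$.
\end{itemize}

\begin{rem}
Under (U), the construction recovers the structural local group of \cite{AM}. Indeed, if $\ell_1(a_k)\to0$, then $a_k$ converges to the identity uniformly on $B_2$, hence on $B_4$, and so $\ell_2(a_k)\to0$. Applying this to the sequences $c_k^{-1}a_kc_k$ with $c_k\in\Lambda_2$, and continuing by induction, we see that all $\ell_n$ with $n\ge1$ have the same null sequences. Thus $D$ is uniformly equivalent to $D_1$, the truncated uniform distance on $B_2$. So $G$ is the local group of uniform limits of holonomy maps used in \cite{AC10,AM}.

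Without (U), no uniqueness is claimed; compare the non-uniqueness found in \cite{DHL}.
\end{rem}

The next example shows that (U) does not follow from the strong quasi-analyticity of $\ol\HH$ as it is defined in \cite{AM} and in Definition~\ref{d: conditions}. This is the reason for working with the whole series $D$ rather than with $D_1$. Topologically free Cantor actions that violate (U) were already constructed by Hurder and Lukina \cite{HL}.

\begin{ex}
Let $r_i$ be the $i$th prime, and let $m_i$ be a prime factor of $2^{r_i}-1$. Then $2$ has order $r_i$ modulo $m_i$, so the $m_i$ are distinct. Let $\Delta$ be the group generated by $x\mapsto x+1$ and $x\mapsto2x$ on $T=\prod_i\Z/m_i\Z$, and let $\HH$ be the pseudogroup it generates. An \emph{$n$-cylinder} is obtained by fixing the first $n$ coordinates. The group $\Delta$ permutes the $n$-cylinders transitively, so $\HH$ is minimal and equicontinuous. Its elements have the form $x\mapsto2^kx+b$ with $b\in\Z[1/2]$. If such a map is the identity on a cylinder, then it is the identity modulo almost every $m_i$, and so it is trivial. Hence $\HH$ is strongly quasi-analytic, and Theorem~\ref{mt: Molino} applies to a suspension of this action over a closed surface of genus two.

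By the Chinese remainder theorem, the closure of $\Delta$ consists of the maps $x\mapsto vx+b$ with $b\in T$ and $v\in A=\prod_i\langle2\rangle$. One of them doubles the $j$th coordinate and fixes the others. For $n<j$, it preserves every $n$-cylinder and is the identity on a non-empty open part of it, but not on all of it. Whatever $S$ is chosen, Lemma~\ref{l: extension} applies to the maps in $S$ that are restrictions of elements of $\Delta$. It shows that $S$ contains the restriction to a small cylinder of every element of $\Delta$ preserving that cylinder. So (U) fails.

Nevertheless, $\ol\HH$ is strongly quasi-analytic. Let $F\subset A$ be the free abelian subgroup generated by a maximal $\Z$-independent set. Then $A$ is the increasing union of the subgroups $A_n=\{\,v\in A\mid v^{n!}\in F\,\}$. For all $n$, take the restrictions of the maps $x\mapsto vx+b$, with $v\in A_n$, to open subsets of $n$-cylinders. They form a pseudo$*$group generating $\ol\HH$. If one of them is the identity on a non-empty open set, then $v_i=1$ for almost all $i$, so $v$ has finite order. Since $F$ is torsion-free, $v^{n!}=1$, and hence $v_i=1$ for all $i>n$. On an $n$-cylinder, the map is then a translation with a fixed point, so it is the identity.
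\end{ex}

For totally disconnected transversals, the construction of \cite{DHL} needs no quasi-analyticity at all; see also the discussion in \cite{AB}.

\begin{quest}
Can the metric $D$ be defined on homotopy classes of leafwise paths, so as to remove strong quasi-analyticity from Theorem~\ref{mt: Molino} at the cost of allowing covers of the leaves other than the holonomy covers?
\end{quest}

\end{document}
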